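\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\hloc}{h_{\rm loc}}
\newcommand{\ord}{{\rm ord}}

\title{Additivity of local entropy and a product formula for local dynamical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R\to S$ be a flat local homomorphism of Noetherian local rings which intertwines two endomorphisms of finite length. We prove that the local entropy on $S$ is the sum of the local entropies on $R$ and on the closed fiber. This removes the Cohen--Macaulay hypothesis from a theorem of Majidi-Zolbanin. For finite germs preserving a smooth fibration, we also compute all the local dynamical degrees. The formula involves degrees of real order, and it is false if only integer orders are allowed.
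\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary 13H15, Secondary 13B10, 14B25, 37F80.

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring and $\varphi:R\to R$ a local endomorphism. Suppose that $\varphi$ has {\it finite length}, i.e. the ideal $\varphi(\fm)R$ is $\fm$-primary. The basic examples are the Frobenius map and the pull-back by a finite holomorphic germ. The {\it local entropy} of $\varphi$, introduced by Majidi-Zolbanin, Miasnikov and Szpiro \cite{MMS}, is
$$\hloc(\varphi):=\lim_{n\to\infty}\frac1n\log\lambda_n(R),\qquad\text{where}\quad \lambda_n(R):=\ell\big(R/\varphi^n(\fm)R\big)$$
and $\ell$ denotes the length.

Consider a local homomorphism $u:(R,\fm)\to(S,\fn)$ and an endomorphism $\psi$ of finite length of $S$ such that $\psi\circ u=u\circ\varphi$. Then $\psi$ induces an endomorphism $\overline\psi$ of finite length of the closed fiber $\overline S:=S/\fm S$. It is elementary that $\hloc(\psi)\leq \hloc(\varphi)+\hloc(\overline\psi)$. The inequality can be strict, for instance when $S$ is the residue field of $R$. The additivity problem asks whether flatness of $u$ forces equality. Majidi-Zolbanin \cite{MZ} proved this when $S$ is Cohen--Macaulay, leaving the general case open. Our first result solves the problem, with an estimate for each iterate.

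\begin{theorem}\label{th_entropy}
Let $u:R\to S$ be a flat local homomorphism of Noetherian local rings. Let $\varphi$ and $\psi$ be endomorphisms of finite length of $R$ and $S$ with $\psi\circ u=u\circ\varphi$. Then there is a constant $c>0$ such that
$$c\,\lambda_n(R)\lambda_n(\overline S)\leq\lambda_n(S)\leq\lambda_n(R)\lambda_n(\overline S)$$
for every $n\geq0$. In particular,
$$\hloc(\psi)=\hloc(\varphi)+\hloc(\overline\psi).$$
\end{theorem}

The rings need not be reduced or equidimensional, and they need not contain a field. The endomorphisms need not be injective or finite. The proof rests on an inequality along invariant prime ideals, Proposition \ref{prop_loc}. It uses the solution of the St\"uckrad--Vogel conjecture by Klein, Ma, Quy, Smirnov and Yao \cite{KMQSY}.

For germs of maps, the entropy is the last member of a family of invariants. Let $\K$ be an algebraically closed field of any characteristic and $f:(\K^k,0)\to(\K^k,0)$ a finite formal germ. Let $I_f$ be the ideal generated by its components. For an integer $0\leq p\leq k$, the {\it local dynamical degree} $d_p(f)$ is the exponential growth rate of the multiplicity of $I_{f^n}$ on a general $p$-dimensional linear subspace. So $\log d_k(f)$ is the local entropy, and $d_1(f)$ is the asymptotic attraction rate studied by Favre and Jonsson \cite{FJ}.

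For rational maps preserving a fibration, the dynamical degrees are determined by those of the base and the relative ones. This formula is due to Dinh and Nguy\^en \cite{DN}; see \cite{Dang,Truong} for arbitrary characteristic. Its literal local analogue fails even for direct products, as Example \ref{ex_main} shows. To obtain a correct statement, we define for every {\it real} number $0\leq s\leq k$
\begin{equation}\label{eq_def}
d_s(f):=\lim_{n\to\infty}\Big(\sup_{T\geq1}\,T^{s-k}\,e(I_{f^n}+\fm^T)\Big)^{1/n}.
\end{equation}
Here $T$ runs over the positive integers and $e$ is the Hilbert--Samuel multiplicity. We show in Section \ref{section_degree} that the limit exists and that it agrees with the previous definition when $s$ is an integer.

\begin{theorem}\label{th_degree}
Let $f(x,y)=(g(x),h(x,y))$ be a finite germ of $(\K^l\times\K^m,0)$ and let $f_0(y):=h(0,y)$ be its restriction to the central fiber. Then $g$ and $f_0$ are finite, and for $0\leq s\leq l+m$
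$$d_s(f)=\min_{\max\{0,s-m\}\leq r\leq\min\{s,l\}} d_r(g)\,d_{s-r}(f_0),$$
where the minimum is taken over real numbers $r$.
\end{theorem}

Unlike Theorem \ref{th_entropy}, this result is proved only for smooth germs and smooth fibrations. It has the following consequences.

\begin{corollary}\label{cor_triangular}
Let $f=(f_1(z_1),f_2(z_1,z_2),\ldots,f_k(z_1,\ldots,z_k))$ be a finite germ and let $b_i$ be the order of $f_i(0,\ldots,0,z_i)$. Then for each integer $0\leq p\leq k$, the degree $d_p(f)$ is the product of the $p$ smallest numbers among $b_1,\ldots,b_k$.
\end{corollary}

\begin{corollary}\label{cor_obstruction}
Let $f$ be a finite germ of $(\K^2,0)$ with $d_{3/2}(f)^2\neq d_1(f)d_2(f)$. Then no iterate of $f$ preserves a smooth formal fibration by curves.
\end{corollary}

The germ $g$ of Example \ref{ex_main} satisfies the last hypothesis, although its degrees of integer order are those of the map $(x^2,y^{25})$.

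\section{Lengths and multiplicities}\label{section_mult}

This section contains the inequalities that do not involve iteration. All local rings are Noetherian and all homomorphisms between them are local. We refer to \cite{HS,Matsumura,Serre} for the basic facts.

A homomorphism $v:(A,\fm_A)\to(B,\fm_B)$ has {\it finite length} if $\lambda(v):=\ell(B/\fm_AB)$ is finite. In that case $\dim B\leq\dim A$. For any $v$, any $\fm_A$-primary ideal $I$ and any ideal $J$ of $B$, tensoring a composition series of $A/I$ with $B/J$ gives
\begin{equation}\label{eq_length}
\ell\big(B/(IB+J)\big)\leq\ell(A/I)\,\ell\big(B/(\fm_AB+J)\big).
\end{equation}
Equality holds if $v$ is flat and $J=0$. Similarly, a filtration of $A$ by modules $A/\fp$ with $\fp$ prime gives a constant $C$, independent of $I$, such that
\begin{equation}\label{eq_min}
\ell(A/I)\leq C\max_{\fp\ \rm minimal}\ell\big(A/(I+\fp)\big).
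\end{equation}

We will use the following result. The first inequality is due to Lech \cite{Lech2} and the second to Klein, Ma, Quy, Smirnov and Yao \cite{KMQSY}.

\begin{theorem}\label{th_SV}
Let $A$ be a local ring whose completion is equidimensional. There is a constant $C>0$ such that $C^{-1}e(I)\leq\ell(A/I)\leq Ce(I)$ for all $\fm_A$-primary ideals $I$.
\end{theorem}

This applies to every localization of a complete local domain at a prime ideal. Indeed, such a ring is a universally catenary domain, so its completion is equidimensional by Ratliff's theorem \cite[Th.~31.7]{Matsumura}.

We also need the associativity formula \cite{Lech1}. If $(x,y)=(x_1,\ldots,x_a,y_1,\ldots,y_b)$ is a system of parameters of $A$, then
\begin{equation}\label{eq_assoc}
e\big((x,y)A\big)=\sum_\fp e(xA_\fp)\,e\big(y(A/\fp)\big).
\end{equation}
The sum is over the minimal primes $\fp$ of $xA$ with $\dim A_\fp=a$ and $\dim A/\fp=b$.

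\medskip

In the rest of this section, $\Oc:=\K[[z_1,\ldots,z_k]]$, with maximal ideal $\fm$. We write $I\sim J$ when two ideals have the same integral closure. For an $\fm$-primary ideal $I$, let $e_p(I)$ be the mixed multiplicity of $p$ copies of $I$ and $k-p$ copies of $\fm$. We recall its properties from \cite{Teissier,Rees} and \cite[Ch.~17]{HS}. It is the smallest colength of an ideal generated by $p$ elements of $I$ and $k-p$ elements of $\fm$. It is also the multiplicity of the restriction of $I$ to a general linear subspace of dimension $p$. It depends only on the integral closure of $I$. Moreover, $e_k(I)=e(I)$ and $e_1(I)$ is the order of $I$.

If $I\subset\K[[x]]$ and $J\subset\K[[y]]$ are primary to the maximal ideals, then in $\K[[x,y]]$
\begin{equation}\label{eq_sum}
e(I+J)=e(I)e(J).
\end{equation}
To see this, replace $I$ and $J$ with reductions generated by systems of parameters.

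A {\it finite germ} $f$ is given by a $\K$-algebra endomorphism $f^*$ of finite length of $\Oc$. It makes $\Oc$ a free module over itself, whose rank is denoted by $\deg f$. We write $f^*I$ for the ideal generated by the image of $I$. So $I_f=f^*\fm$ and $\deg f=\ell(\Oc/I_f)=e(I_f)$. For a finitely generated module $M$, let $f_*M$ and $f^*M$ be obtained by restriction and extension of scalars. They have the same dimension as $M$, and
\begin{equation}\label{eq_proj}
e(I;f_*M)=e(f^*I;M),\qquad e(f^*I;f^*M)=(\deg f)\,e(I;M).
\end{equation}

\begin{lemma}\label{lemma_serre}
Let $I$ be an $\fm$-primary ideal and $M$ a finitely generated $\Oc$-module of dimension $p\geq1$. Then
$$e(I;M)\geq e_p(I)\,e(\fm;M).$$
More generally, let $\fa$ be an $\fm$-primary ideal and $\rho$ a finite germ such that $\rho^*\fa\sim\fm^N$. Then
$$e(I;M)\geq N^{-p}e_p(\rho^*I)\,e(\fa;M).$$
\end{lemma}
\proof
We use Serre's theorem \cite[Ch.~V]{Serre}. If $M'$ is a nonzero finitely generated module and $M\otimes M'$ has finite length, then $\dim M+\dim M'\leq k$. In case of equality, the intersection multiplicity satisfies $\chi(M,M')\geq e(\fm;M)e(\fm;M')$.

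Choose $a=(a_1,\ldots,a_p)$ in $I$ generating a reduction of $I$ modulo the annihilator of $M$, and put $M':=\Oc/(a)$. Then $\dim M'\leq k-p$, so $a$ is a regular sequence. Its Koszul complex gives $\chi(M,M')=e((a);M)=e(I;M)$. Since $M'$ is Cohen--Macaulay, $e(\fm;M')$ is the colength of the ideal generated by $a$ and $k-p$ general linear forms. This is at least $e_p(I)$, and the first assertion follows.

Applying it to $\rho^*I$ and $\rho^*M$, we get
$$e(\rho^*I;\rho^*M)\geq e_p(\rho^*I)\,e(\fm;\rho^*M)=N^{-p}e_p(\rho^*I)\,e(\rho^*\fa;\rho^*M).$$
It remains to divide by $\deg\rho$ and to use \eqref{eq_proj}.
\endproof

The next lemma controls the effect of truncating an ideal. Its proof is an algebraic form of the locality principle for Monge--Amp\`ere measures.

\begin{lemma}\label{lemma_trunc}
For every $\fm$-primary ideal $J$ and all integers $1\leq p\leq k-1$ and $T\geq1$,
$$e_p(J)\leq e_p(J+\fm^T)+T^{-1}e_{p+1}(J).$$
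\end{lemma}
\proof
Put $J':=J+\fm^T$ and let $Y$ be the normalized blow-up of $JJ'\fm$. For $I\in\{J,J',\fm\}$, the sheaf $\Lc_I:=I\Oc_Y$ is a line bundle generated by the elements of $I$. Let $E$ run over the prime divisors of $Y$ above the origin, with valuations $v_E$, and define
$$w_E(I):=\big(\Lc_I^{\,p}\cdot\Lc_\fm^{\,k-1-p}\cdot E\big)\geq0.$$
The expression of multiplicities as intersection numbers, see \cite{Ramanujam} and \cite[\S1.6.B]{Lazarsfeld}, reads
$$e_p(I)=\sum_Ew_E(I)v_E(\fm),\qquad e_{p+1}(I)=\sum_Ew_E(I)v_E(I).$$
Hence the divisors with $v_E(J)\geq Tv_E(\fm)$ contribute at most $T^{-1}e_{p+1}(J)$ to $e_p(J)$.

Suppose now that $v_E(J)<Tv_E(\fm)$. The sections of $\Lc_{J'}$ given by $\fm^T$ vanish on $E$. So a system of generators of $J$ generates both $\Lc_J|_E$ and $\Lc_{J'}|_E$. The two resulting morphisms from $E$ to projective space agree at the generic point, hence everywhere. The two line bundles are therefore isomorphic, and $w_E(J)=w_E(J')$. Thus these divisors contribute at most $e_p(J')$.
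\endproof

\begin{proposition}\label{prop_compare}
Let $I$ be an $\fm$-primary ideal and $0\leq p\leq k$ an integer. Define $\Delta:=\sup_{T\geq1}T^{p-k}e(I+\fm^T)$. Then
$$\Delta\leq e_p(I)\leq5^k\big(1+\log_2\ell(\Oc/I)\big)\Delta.$$
\end{proposition}
\proof
The number $e(I+\fm^T)$ is at most the mixed multiplicity of $p$ copies of $I$ and $k-p$ copies of $\fm^T$, which is $T^{k-p}e_p(I)$. This gives the first inequality. Taking $T=1$ shows that $\Delta\geq1$.

The second inequality is clear for $p=0$ and $p=k$, so assume $1\leq p\leq k-1$. Put $E_q(i):=e_q(I+\fm^{2^i})$. We apply Lemma \ref{lemma_trunc} to $J=I+\fm^{2^j}$ and $T=2^{j-1}$ and sum over $j$. This gives
\begin{equation}\label{eq_dyadic}
E_q(i)\leq1+2\sum_{j=1}^i2^{-j}E_{q+1}(j)\qquad\text{for }p\leq q\leq k-1.
\end{equation}
We claim that $E_q(i)\leq5^{k-q}\Delta\,2^{i(q-p)}$ for $p<q\leq k$. For $q=k$, this follows from the definition of $\Delta$. If it holds for $q+1$ and $q>p$, then \eqref{eq_dyadic} yields
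$$E_q(i)\leq1+4\cdot5^{k-q-1}\Delta\,2^{i(q-p)}\leq5^{k-q}\Delta\,2^{i(q-p)}.$$
This proves the claim. Using \eqref{eq_dyadic} once more, we obtain $E_p(i)\leq1+2i\,5^{k-p-1}\Delta$. For $i=\lceil\log_2\ell(\Oc/I)\rceil$, we have $\fm^{2^i}\subset I$ and so $E_p(i)=e_p(I)$. The result follows.
\endproof

\section{Local entropy and local dynamical degrees}\label{section_degree}

Let $\varphi$ be an endomorphism of finite length of a local ring $(R,\fm)$. When $\varphi$ induces an endomorphism of finite length of another local ring $A$, the lengths $\lambda_n(A)$ refer to that endomorphism. We write $\lesssim$ for an inequality up to a factor independent of $n$.

By \eqref{eq_length}, we have $\lambda_n(R)\leq\lambda_{n+1}(R)\leq\lambda_1(R)\lambda_n(R)$. So, to prove an estimate $\lesssim$ between products of such sequences, we may replace all the endomorphisms with their iterates of a fixed order.

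\begin{lemma}\label{lemma_flat}
Let $v:A\to B$ be a flat homomorphism of finite length. Let $\alpha$ and $\beta$ be endomorphisms of finite length of $A$ and $B$ with $\beta\circ v=v\circ\alpha$. Then $\lambda_n(A)\leq\lambda_n(B)$.
\end{lemma}
\proof
By \eqref{eq_length} and its equality case,
$$\lambda_n(A)\lambda(v)=\lambda(v\circ\alpha^n)=\lambda(\beta^n\circ v)\leq\lambda(v)\lambda_n(B).$$
The lemma follows.
\endproof

For every prime $\fq$ of $R$, the map $R/\varphi^{-n}(\fq)\to R/\fq$ induced by $\varphi^n$ has finite length. Hence
\begin{equation}\label{eq_dim}
\dim R/\fq\leq\dim R/\varphi^{-n}(\fq).
\end{equation}
A prime $\fp$ is {\it invariant} if $\varphi^{-1}(\fp)=\fp$. Then $\varphi$ induces endomorphisms of $R/\fp$ and of $R_\fp$, and both have finite length. This is clear for the first one. For the second, let $\fq$ be a prime with $\varphi(\fp)\subset\fq\subset\fp$. Then $\varphi^{-1}(\fq)=\fp$, and \eqref{eq_dim} forces $\fq=\fp$.

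The reduction of local entropy to irreducible components goes back to \cite{MMS}. We need the following quantitative version.

\begin{lemma}\label{lemma_comp}
After replacing $\varphi$ with an iterate, there is a non-empty set $P$ of invariant minimal primes of $R$ such that
$$\lambda_n(R)\lesssim\max_{\fp\in P}\lambda_n(R/\fp).$$
\end{lemma}
\proof
The inverse images of the nilradical by $\varphi^n$ form an increasing sequence of radical ideals. It is equal to some ideal $\fk$ for all $n\geq b$, and $\varphi^{-1}(\fk)=\fk$. Let $P$ be the set of minimal primes of $\fk$. Since $\varphi$ is injective on $R/\fk$, each element of $P$ is the inverse image of an element of $P$. So $\fp\mapsto\varphi^{-1}(\fp)$ permutes the finite set $P$. Passing to an iterate does not change $\fk$, and we can assume that all elements of $P$ are invariant.

Let $\fq\subset\fp$ be primes with $\fp\in P$. Then $\fk\subset\varphi^{-b}(\fq)\subset\fp$, so $\varphi^{-b}(\fq)=\fp$. By \eqref{eq_dim}, $\fq=\fp$. Thus $P$ consists of minimal primes of $R$.

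Finally, $\varphi^b$ induces a homomorphism of finite length $R/\fk\to R_{\rm red}$. Using \eqref{eq_min}, then \eqref{eq_length} for this homomorphism, then \eqref{eq_min} again, we get
$$\lambda_n(R)\leq\lambda_{n+b}(R)\lesssim\lambda_{n+b}(R_{\rm red})\lesssim\lambda_n(R/\fk)\lesssim\max_{\fp\in P}\lambda_n(R/\fp).$$
This is the desired estimate.
\endproof

\begin{proposition}\label{prop_loc}
For every invariant prime $\fr$ of $R$,
$$\lambda_n(R_\fr)\,\lambda_n(R/\fr)\lesssim\lambda_n(R).$$
\end{proposition}
\proof
Assume first that $R$ is a complete domain. Put $a:=\dim R_\fr$ and $b:=\dim R/\fr$, so that $a+b=\dim R$. The cases $a=0$ and $b=0$ are trivial. Otherwise, by prime avoidance, there is a system of parameters $(x,y)=(x_1,\ldots,x_a,y_1,\ldots,y_b)$ with all $x_i$ in $\fr$. Choose $N$ such that $\fm^N\subset(x,y)R$, and define
$$J_n:=\varphi^n(\fm)R,\qquad Q_n:=\big(\varphi^n(x),\varphi^n(y)\big)R.$$
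Then $J_n^N\subset Q_n$. In particular, $(\varphi^n(x),\varphi^n(y))$ is again a system of parameters. The prime $\fr$ contains $\varphi^n(x)$ and $\dim R/\fr=b$, so it is minimal over $\varphi^n(x)R$. Keeping only its contribution in \eqref{eq_assoc}, we obtain
\begin{align*}
N^{a+b}e(J_n)\geq e(Q_n)&\geq e\big(\varphi^n(x)R_\fr\big)\,e\big(\varphi^n(y)(R/\fr)\big)\\
&\geq e\big(\varphi^n(\fr)R_\fr\big)\,e\big(J_n(R/\fr)\big).
\end{align*}
Theorem \ref{th_SV}, applied to $R$, $R_\fr$ and $R/\fr$, gives the result in this case.

Assume next that $R$ is complete. We apply Lemma \ref{lemma_comp} to $R_\fr$. After passing to an iterate, there are finitely many invariant primes $\fq\subset\fr$ such that $\lambda_n(R_\fr)\lesssim\max_\fq\lambda_n((R/\fq)_\fr)$. By the first case,
$$\lambda_n(R_\fr)\lambda_n(R/\fr)\lesssim\max_\fq\lambda_n(R/\fq)\leq\lambda_n(R).$$

In general, $\varphi$ extends to the completion $\widehat R$, and completion does not change the lengths $\lambda_n$. We apply Lemma \ref{lemma_comp} to $\widehat R/\fr\widehat R$. After passing to an iterate, there are finitely many invariant primes $\fr'$, minimal over $\fr\widehat R$, such that $\lambda_n(R/\fr)\lesssim\max_{\fr'}\lambda_n(\widehat R/\fr')$. By going-down, they lie over $\fr$. So $R_\fr\to\widehat R_{\fr'}$ is flat of finite length. Lemma \ref{lemma_flat} and the complete case give
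$$\lambda_n(R_\fr)\lambda_n(R/\fr)\lesssim\max_{\fr'}\lambda_n(\widehat R_{\fr'})\lambda_n(\widehat R/\fr')\lesssim\lambda_n(\widehat R)=\lambda_n(R).$$
This ends the proof.
\endproof

We now turn to a finite germ $f$ of $(\K^k,0)$. For an integer $T\geq1$, define
$$L(f,T):=e(I_f+\fm^T).$$
This number does not depend on the coordinates. It is non-decreasing in $T$, equal to $1$ for $T=1$ and equal to $\deg f$ for $T\geq\deg f$. Since $(I_f+\fm^T)^c\subset I_f+\fm^{cT}$, we also have
\begin{equation}\label{eq_lip}
L(f,cT)\leq c^kL(f,T)\qquad\text{for every integer }c\geq1.
\end{equation}

It is useful to interpret $L(f,T)$ in $2k$ variables $(z,z')$. Let $\fM$ be the maximal ideal of $\K[[z,z']]$ and let $D:=\K[[z,z']]/(z-z')$ be the ring of the diagonal. Consider the finite germ
$$f_T(z,z'):=\big(f(z),{z'_1}^T,\ldots,{z'_k}^T\big).$$
On the graph $z'=Az$ of any invertible linear map, the ideal $I_{f_T}$ has the same integral closure as $I_f+\fm^T$. Therefore
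\begin{equation}\label{eq_double}
L(f,T)=e_k(I_{f_T})=e(I_{f_T};D).
\end{equation}

\begin{lemma}\label{lemma_super}
For finite germs $f$, $\widetilde f$ of $(\K^k,0)$ and integers $T,U\geq1$,
$$L(f\circ\widetilde f,TU)\geq L(f,T)L(\widetilde f,U).$$
\end{lemma}
\proof
We have $(f\circ\widetilde f)_{TU}=f_T\circ\widetilde f_U$. Put $M:=(\widetilde f_U)_*D$, a module of dimension $k$. By \eqref{eq_proj}, \eqref{eq_double} and Lemma \ref{lemma_serre},
$$L(f\circ\widetilde f,TU)=e(I_{f_T};M)\geq e_k(I_{f_T})\,e(\fM;M)=L(f,T)L(\widetilde f,U).$$
The lemma follows.
\endproof

\begin{proposition}\label{prop_profile}
For $t\geq0$, the sequence $\frac1n\log L(f^n,\lfloor e^{nt}\rfloor)$ converges to its supremum $H_f(t)$. The function $H_f$ is concave with slopes in $[0,k]$. It vanishes at $0$ and is equal to $\log\deg f$ for $t\geq\log\deg f$. For $0\leq s\leq k$, the limit \eqref{eq_def} exists and
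\begin{equation}\label{eq_legendre}
\log d_s(f)=\max_{t\geq0}\big(H_f(t)-(k-s)t\big).
\end{equation}
For an integer $0\leq p\leq k$, we have $d_p(f)=\lim_{n\to\infty} e_p(I_{f^n})^{1/n}$.
\end{proposition}
\proof
Recall that $\lfloor a\rfloor\lfloor b\rfloor\leq\lfloor ab\rfloor$ for $a,b\geq1$. By Lemma \ref{lemma_super}, the sequence $\log L(f^n,\lfloor e^{nt}\rfloor)$ is superadditive. It is bounded by $n\log\deg f$, so the first assertion is Fekete's lemma. Lemma \ref{lemma_super} also gives
$$L(f^{2n},\lfloor e^{n(t+t')}\rfloor)\geq L(f^n,\lfloor e^{nt}\rfloor)\,L(f^n,\lfloor e^{nt'}\rfloor).$$
Hence $H_f$ is midpoint concave. Monotonicity and \eqref{eq_lip} imply that $0\leq H_f(t')-H_f(t)\leq k(t'-t)$ for $t\leq t'$. So $H_f$ is concave with slopes in $[0,k]$. Its values at $0$ and for large $t$ follow from those of $L$. In particular, the maximum in \eqref{eq_legendre} is attained. Denote it by $\mu$.

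Let $\Delta_n$ be the supremum in \eqref{eq_def}. For any $T$, put $t:=\frac1n\log T$. Then
$$\frac1n\log\big(T^{s-k}L(f^n,T)\big)\leq H_f(t)-(k-s)t\leq\mu.$$
So $\frac1n\log\Delta_n\leq\mu$. Taking $T=\lfloor e^{nt}\rfloor$, with $t$ a point where the maximum is attained, gives $\liminf\frac1n\log\Delta_n\geq\mu$. This proves \eqref{eq_legendre}. The last assertion follows from Proposition \ref{prop_compare}, since $\log\ell(\Oc/I_{f^n})=n\log\deg f$.
\endproof

It follows that $d_s(f^n)=d_s(f)^n$ and that $s\mapsto\log d_s(f)$ is convex. In dimension one, a germ of order $b$ has $L(f,T)=\min\{b,T\}$, so $d_s(f)=b^s$. In dimension two, $\log d_s$ need not be affine between consecutive integers.

\begin{example}\label{ex_main}\rm
Consider the germ
$$g(x,y)=(g_1,g_2):=(x^3y+x^{45},\ y^2-x^2y).$$
The function $g_1$ has order $45$ on $\{y=0\}$ and order $5$ on $\{y=x^2\}$. So $d_2(g)=\deg g=50$.

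We compute the preimage of a graph $\{y=\gamma(x)\}$ with $\gamma\in x\K[[x]]$. After the substitution $y=x^2\eta$, the equation $g_2=\gamma(g_1)$ becomes
$$\eta(\eta-1)=x^{-4}\gamma\big(x^5(\eta+x^{40})\big).$$
The right-hand side is divisible by $x(\eta+x^{40})$ in $\K[\eta][[x]]$. By the implicit function theorem, there are solutions $\eta_1(x)$ and $\eta_2(x)$ with $\eta_1(0)=1$ and $\eta_2(0)=0$. The second one satisfies $\ord\,\eta_2\geq1+\ord(\eta_2+x^{40})$, which forces $\ord(\eta_2+x^{40})=40$. The restriction of $g_2-\gamma(g_1)$ to $\{x=0\}$ is $y^2$. So this function is a unit times $(y-x^2\eta_1)(y-x^2\eta_2)$. On these two graphs, $g_1$ has order $5$ and $45$ respectively.

By induction, the divisor of $y\circ g^n$ is a sum of $2^n$ graphs, and $x\circ g^n$ has order $5^j45^{n-j}$ on $\binom nj$ of them. Since $I_g\subset\fm^2$, the ideal $I_{g^n}$ has order exactly $2^n$. So $d_1(g)=2$. For a general $c\in\K$, the colength of $(y\circ g^n,\ x\circ g^n+cx^T)$ gives
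$$L(g^n,T)\leq\sum_{j=0}^n\binom nj\min\{5^j45^{n-j},T\}\leq T^{1/2}\big(\sqrt5+\sqrt{45}\big)^n.$$
Hence $d_{3/2}(g)\leq4\sqrt5<10=\sqrt{d_1(g)d_2(g)}$.

Now let $f$ be the product of $g$ with $f_0(z):=z^{25}$. By Theorem \ref{th_degree},
$$d_2(f)\leq d_{3/2}(g)\,d_{1/2}(f_0)\leq20\sqrt5<50.$$
The two products with integer orders are $d_2(g)d_0(f_0)=50$ and $d_1(g)d_1(f_0)=50$. So real orders cannot be avoided in Theorem \ref{th_degree}.
\end{example}

\section{Proofs of the results}

\noindent
{\bf Proof of Theorem \ref{th_entropy}.}
The ideal $J:=\psi^n(\fn)S$ contains the image of $I:=\varphi^n(\fm)R$. So \eqref{eq_length} gives $\lambda_n(S)\leq\lambda_n(R)\lambda_n(\overline S)$.

For the other inequality, we may replace $\varphi$ and $\psi$ with iterates of the same order. By Lemma \ref{lemma_comp} applied to $\overline S$, there is a finite set $P$ of invariant primes of $S$, minimal over $\fm S$, such that
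$$\lambda_n(\overline S)\lesssim\max_{\fr\in P}\lambda_n(S/\fr).$$
For $\fr\in P$, the homomorphism $R\to S_\fr$ is local, flat and of finite length. By Lemma \ref{lemma_flat}, $\lambda_n(R)\leq\lambda_n(S_\fr)$. Proposition \ref{prop_loc} then gives
$$\lambda_n(R)\lambda_n(\overline S)\lesssim\max_{\fr\in P}\lambda_n(S_\fr)\lambda_n(S/\fr)\lesssim\lambda_n(S).$$
The formula for the entropies follows by taking growth rates.
\hfill$\square$

\bigskip

From now on, $f$, $g$ and $f_0$ are as in Theorem \ref{th_degree}, and $k:=l+m$. The germ $f_0$ is finite because it is a restriction of $f$. The ideal $I_f$ is generated by $I_g$ and $m$ further elements. By Krull's theorem, $I_g$ has height $l$, so $g$ is finite as well. Note that $f^n$ induces $g^n$ on the base and $f_0^n$ on the central fiber.

\begin{lemma}\label{lemma_upper}
We have $L(f,T)\leq L(g,T)L(f_0,T)$ for every $T\geq1$.
\end{lemma}
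\proof
Choose $a=(a_1,\ldots,a_l)$ in $I_g+(x)^T$ generating an ideal of colength $L(g,T)$ in $\K[[x]]$. The restriction of $I_f+\fm^T$ to $\{x=0\}$ is $I_{f_0}+(y)^T$. So there are elements $b=(b_1,\ldots,b_m)$ of $I_f+\fm^T$ whose restrictions generate an ideal of colength $L(f_0,T)$ in $\K[[y]]$. By \eqref{eq_length}, the ideal $(a,b)$ has colength at most $L(g,T)L(f_0,T)$. It is generated by $k$ elements of $I_f+\fm^T$, so this colength is at least $L(f,T)$.
\endproof

The converse holds after iteration. For a triangular matrix, one can make the off-diagonal block negligible by changing the norm. Here we change the ideal $\fm$ instead. The constant in Lemma \ref{lemma_serre} is exact, so this change is paid for only once and not at each iterate.

\begin{lemma}\label{lemma_key}
Let $N\geq1$ be an integer such that $(x)^N\subset I_g$. Then for all $T,j\geq1$,
$$L(f^j,T^j)\geq N^{-k}\big[L(g,T)L(f_0,T)\big]^j.$$
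\end{lemma}
\proof
We work with the germ $F:=f_T$ in the $2k$ variables $(x,y,x',y')$. Define
$$\fa:=(x,x')+(y,y')^N,\qquad\rho(x,y,x',y'):=(x^N,y,{x'}^N,y'),$$
where $x^N:=(x_1^N,\ldots,x_l^N)$. Then $\fM^N\subset\fa$ and $\rho^*\fa\sim\fM^N$.

The components of $h(x,y)-f_0(y)$ belong to $(x)$. For a valuation $v$ centered at the origin, their values are therefore at least $v(I_g)/N$. Consequently,
$$\min\{v(I_g),Nv(h)\}=\min\{v(I_g),Nv(I_{f_0})\},$$
where $v(h)$ is the least value of a component of $h$. The valuative criterion for integral closure gives
$$F^*\fa\sim I_g+I_{f_0}^N+(x')^T+(y')^{NT}.$$
It follows that
$$\rho^*F^*\fa\sim\rho^*I_g+I_{f_0}^N+(x',y')^{NT}.$$
A general linear subspace of dimension $k$ is the graph $(x',y')=A(x,y)$ of an invertible map. On it, the last ideal becomes
$$\rho^*I_g+I_{f_0}^N+(x,y)^{NT}\sim\rho^*\big(I_g+(x)^T\big)+\big(I_{f_0}+(y)^T\big)^N.$$
The two terms on the right involve separate variables. Their multiplicities in $\K[[x]]$ and $\K[[y]]$ are $N^lL(g,T)$ and $N^mL(f_0,T)$. By \eqref{eq_sum},
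$$e_k(\rho^*F^*\fa)=N^k\kappa,\qquad\text{where}\quad\kappa:=L(g,T)L(f_0,T).$$

Lemma \ref{lemma_serre}, in $2k$ variables and with $p=k$, now shows that every finitely generated module $M$ of dimension $k$ satisfies
$$e(\fa;F_*M)=e(F^*\fa;M)\geq\kappa\,e(\fa;M).$$
We apply this to $D,F_*D,\ldots,(F^{j-1})_*D$ and obtain $e((F^j)^*\fa;D)\geq\kappa^j$. On the other hand, $(F^j)^*\fa$ contains $I_{F^j}^N$, and $F^j=(f^j)_{T^j}$. By \eqref{eq_double},
$$e\big((F^j)^*\fa;D\big)\leq N^ke(I_{F^j};D)=N^kL(f^j,T^j).$$
The lemma follows.
\endproof

\begin{proposition}\label{prop_add}
We have $H_f=H_g+H_{f_0}$.
\end{proposition}
\proof
Lemma \ref{lemma_upper}, applied to the iterates, gives $H_f\leq H_g+H_{f_0}$. Fix $t\geq0$ and $n\geq1$, and put $T:=\lfloor e^{nt}\rfloor$. Lemma \ref{lemma_key}, applied to $f^n$, gives an integer $N$ independent of $j$ such that
$$L(f^{nj},\lfloor e^{njt}\rfloor)\geq L(f^{nj},T^j)\geq N^{-k}\big[L(g^n,T)L(f_0^n,T)\big]^j.$$
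Letting $j$ tend to infinity, we get
$$H_f(t)\geq\frac1n\log L(g^n,\lfloor e^{nt}\rfloor)+\frac1n\log L(f_0^n,\lfloor e^{nt}\rfloor).$$
It remains to let $n$ tend to infinity.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_degree}.}
For any admissible $r$, Proposition \ref{prop_add} gives
\begin{equation}\label{eq_split}
H_f(t)-(k-s)t=\big[H_g(t)-(l-r)t\big]+\big[H_{f_0}(t)-(m-s+r)t\big].
\end{equation}
By \eqref{eq_legendre}, we deduce that $d_s(f)\leq d_r(g)d_{s-r}(f_0)$.

To find $r$ for which equality holds, extend $H_g$, $H_{f_0}$ and $H_f$ to $t<0$ by $lt$, $mt$ and $kt$ respectively. These functions are concave on $\R$, and we still have $H_f=H_g+H_{f_0}$. Let $t_0\geq0$ realize the maximum in \eqref{eq_legendre} for $f$. It realizes the maximum over $\R$, because $H_f(t)-(k-s)t=st\leq0$ for $t\leq0$. So $k-s$ lies between the right and left derivatives of $H_f$ at $t_0$.

One-sided derivatives are additive. We can therefore write $k-s=\alpha+\beta$, where $\alpha\in[0,l]$ and $\beta\in[0,m]$ are slopes of supporting lines of $H_g$ and $H_{f_0}$ at $t_0$. Put $r:=l-\alpha$. Then $s-r=m-\beta$, so $r$ is admissible. Both brackets in \eqref{eq_split} are maximal at $t_0$. Hence $d_s(f)=d_r(g)d_{s-r}(f_0)$.
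\hfill$\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_triangular}.}
By Theorem \ref{th_degree}, induction on $k$ and the formula in dimension one,
$$d_s(f)=\min\big\{b_1^{s_1}\cdots b_k^{s_k}:\ 0\leq s_i\leq1,\ s_1+\cdots+s_k=s\big\}.$$
For $s=p$, this is the product of the $p$ smallest $b_i$.
\hfill$\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_obstruction}.}
If $f^n$ preserves a smooth fibration by curves, it is triangular in suitable formal coordinates. The last formula shows that $\log d_s(f^n)=n\log d_s(f)$ is affine for $1\leq s\leq2$. This contradicts the hypothesis.
\hfill$\square$

\end{document}
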